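\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ce}{\mathbb{C}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[On Akman's theorem in the plane]{A Short Proof of Akman's Theorem on the Dimension of a Measure in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be homogeneous of degree $p$ with $\delta$-monotone gradient. A positive solution of $\dv\nabla f(\nabla u)=0$ that vanishes on the boundary of a bounded simply connected plane domain determines a measure on that boundary. We give a short proof of Akman's Makarov-type theorem for this measure, with sharper gauge functions. When $p\ne2$ the proof rests on the estimate $\int_{\{0<u<t\}}|\nabla u|^2\le ct$ for the capacitary function, which takes two integrations by parts, and on counting discs. The fundamental inequality of Lewis, Nystr\"om and Poggi-Corradini is not used. When $p=2$ the identity behind this estimate produces a dyadic martingale with bounded increments.
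\end{abstract}

\maketitle

\section{Introduction}

We identify $\mathbb R^2$ with $\ce$, and write $\lan\cdot,\cdot\ran$ for the inner product, $\nu$ for area and $B(z,r)$ for an open disc. Fix $1<p<\infty$. Let $f\in W^{1,1}_{\rm loc}(\ce)$, which we identify with its continuous representative, satisfy
\begin{equation}\label{hom}
f(\eta)=|\eta|^pf(\eta/|\eta|)>0\qquad(\eta\ne0).
\end{equation}
Suppose that $\nabla f$ is $\delta$-monotone for some $0<\delta\le1$, so that for almost all $\eta,\eta'$
\begin{equation}\label{mon}
\lan\nabla f(\eta)-\nabla f(\eta'),\eta-\eta'\ran\ge\delta\,|\nabla f(\eta)-\nabla f(\eta')|\,|\eta-\eta'|.
\end{equation}
A function $u\in W^{1,p}(O)$ is a weak solution of
\begin{equation}\label{pde}
\dv\nabla f(\nabla u)=0
\end{equation}
in the open set $O$ if $\int\lan\nabla f(\nabla u),\nabla\phi\ran\rd\nu=0$ for all $\phi\in W^{1,p}_0(O)$.

Throughout, $\Omega$ is a bounded simply connected domain, $N$ is an open neighborhood of $\partial\Omega$, and $\hat u>0$ is a weak solution of \eqref{pde} in $\Omega\cap N$. We assume that $\hat u$ vanishes on $\partial\Omega$ in the Sobolev sense: $\zeta\hat u\in W_0^{1,p}(\Omega\cap N)$ for every $\zeta\in C_0^\infty(N)$. After $\hat u$ is extended by zero to $N\setminus\Omega$, the formula
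\begin{equation}\label{meas}
\int\phi\rd\hat\mu=-\int\lan\nabla f(\nabla\hat u),\nabla\phi\ran\rd\nu,\qquad\phi\in C_0^\infty(N),
\end{equation}
defines a finite positive measure $\hat\mu$ on $\partial\Omega$ (see \cite[Chapter 21]{HKM}).

For a gauge function $\lambda$, the Hausdorff measure $H^\lambda(E)$ is the limit, as $\ep\to0$, of the infimum of $\sum\lambda(r_j)$ over covers of $E$ by discs of radii $r_j<\ep$. The gauge $\lambda(r)=r$ gives $H^1$. For $0<r<10^{-6}$ put
\[
\ell(r)=\sqrt{\log\tfrac1r\,\log\log\log\tfrac1r},\qquad\lambda_A(r)=re^{A\ell(r)}.
\]

The model result concerns harmonic measure, which arises from $f(\eta)=|\eta|^2$. It is due to Makarov \cite{M}.

\begin{theorem}
There is an absolute constant $A$ such that harmonic measure on $\partial\Omega$ is absolutely continuous with respect to $H^{\lambda_A}$. Harmonic measure has Hausdorff dimension one.
\end{theorem}

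The case $f(\eta)=|\eta|^p$, $p\neq2$, was treated by Bennewitz and Lewis \cite{BL} for quasidiscs, and by Lewis, Nystr\"om and Poggi-Corradini \cite{LNP} for simply connected domains. Lewis \cite{L} sharpened their conclusions as follows.

\begin{theorem}
Let $f(\eta)=|\eta|^p$. If $p>2$, then $\hat\mu$ is concentrated on a set of $\sigma$-finite $H^1$ measure. If $1<p<2$, then $\hat\mu\ll H^{\lambda_A}$ for some $A=A(p)$.
\end{theorem}

Akman \cite{A} extended the theorem of \cite{LNP} to every $f$ satisfying \eqref{hom} and \eqref{mon}. His result is our subject.

\begin{theorem}\label{akman}
Let $\lambda(r)=r\exp\big[A\sqrt{\log\frac1r\,\log\log\frac1r}\,\big]$ for $0<r<10^{-6}$.
\begin{itemize}
\item[a)] For $p\ge2$ there is $A\le-1$ such that $\hat\mu$ is concentrated on a set of $\sigma$-finite $H^\lambda$ measure.
\item[b)] For $1<p\le2$ there is $A\ge1$ such that $\hat\mu\ll H^\lambda$.
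\end{itemize}
\end{theorem}

Later Akman, Lewis and Vogel \cite{ALV} obtained $\sigma$-finite $H^1$ measure in a), together with its analogue in $\mathbb R^n$, for $f$ of class $C^2$ away from the origin. They use a subsolution estimate and a stopping time argument modelled on that of Jones and Wolff.

We prove the following.

\begin{theorem}\label{main}
Let $f$, $\Omega$, $\hat u$ and $\hat\mu$ be as in \eqref{hom}--\eqref{meas}.
\begin{itemize}
\item[a)] If $p>2$, then $\hat\mu$ is concentrated on a set of $\sigma$-finite $H^1$ measure.
\item[b)] If $1<p<2$, then $\hat\mu\ll H^\lambda$ for $\lambda(r)=r(\log\frac1r)^{2(p-1)/(2-p)}$.
\item[c)] If $p=2$, there is $A=A(f)>0$ such that $\hat\mu\ll H^{\lambda_A}$ and $\hat\mu$ is concentrated on a set of $H^{\lambda_{-A}}$ measure zero.
\end{itemize}
\end{theorem}

For small $r$, the gauge of Theorem \ref{akman} with $A=1$ exceeds every gauge in Theorem \ref{main}, and with $A=-1$ it is smaller than each of them. Hence we have the following.

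\begin{corollary}
Theorem \ref{akman} holds for all $p$ and $f$, with $A=-1$ in a) and $A=1$ in b).
\end{corollary}

The proofs in \cite{A,LNP} depend on the fundamental inequality $|\nabla u|\approx u/d(\cdot,\partial\Omega)$ for the capacitary function $u$, whose proof is the main task of \cite{LNP}. One then shows that $\log f(\nabla u)$ is a sub- or supersolution of the linearized equation, bounds all its moments on level curves by induction, and passes to the measure through a Vitali covering by doubling discs.

For $p\ne2$ we replace these steps by the single estimate
\begin{equation}\label{key}
\int_{\{0<u<t\}}|\nabla u|^2\rd\nu\le ct,
\end{equation}
in which the exponent is $2$ whatever the value of $p$. It shows that, at any scale, at most $c/t$ separated boundary discs contain a point where $u\ge t$. Parts a) and b) follow by summing a geometric series. For $p=2$, the identity that gives \eqref{key} is a Cauchy--Riemann equation in suitable coordinates, and a martingale argument applies.

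Several ingredients are borrowed. The passage to the capacitary function and the use of the argument principle follow \cite{BL,LNP,A}. Quasiregularity of the gradient goes back to \cite{BI,Man}, and the stream function is studied in \cite{AL}. For the $p$-Laplacian, \eqref{key} holds because $\int_{\{u=t\}}|\nabla u|\rd H^1$ is affine in $t$. This is a Gauss--Bonnet computation of the kind used for level curves by Longinetti \cite{Lo} and Alessandrini \cite{Al}. For general $f$ it could also be extracted from the formula for the linearized operator applied to $\log f(\nabla u)$ in \cite{A}, where only the sign of that expression is used. The martingale is the one Makarov \cite{M2} attaches to a Bloch function. Our contribution is the observation that \eqref{key} and counting suffice for $p\ne2$, and the adaptation of Makarov's martingale to general $f$ for $p=2$.

Section \ref{lemmas} lists the standard results we quote, proves the regularity we need, and establishes \eqref{key}. Section \ref{proof} proves Theorem \ref{main}.

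\section{Some Lemmas}\label{lemmas}

The letter $c$ denotes a positive constant that may change at each occurrence. Unless we say otherwise, it depends only on $p$, $f$, $\Omega$ and the disc $B_0$ chosen below. We write $a\approx b$ when $a/c\le b\le ca$ with $c=c(p,f)$. The disc concentric with $B$ and $k$ times as large is $kB$.

A continuous map $F\in W^{1,2}_{\rm loc}$ of a plane domain into $\ce$ is $K$-quasiregular if $\|DF\|^2\le KJ_F$ almost everywhere. It is $K$-quasiconformal if it is also injective. We use three standard facts.
\begin{itemize}
\item[(Q1)] A nonconstant quasiregular map has isolated zeros, each of positive index, and obeys the argument principle.
\item[(Q2)] A sequence of $K$-quasiregular maps of a disc that is bounded in $L^q$, $q>1$, has a subsequence converging locally uniformly to a $K$-quasiregular map. If the maps have no zeros, the limit has no zeros or vanishes identically.
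\item[(Q3)] If $\Psi$ is $K$-quasiconformal in $4B$, then $\nu(\Psi(2B))\le c(K)\,\nu(\Psi(B))$.
\end{itemize}
Fact (Q1) comes from the Sto\"ilow factorization \cite[Chapter 5]{AIM}. Fact (Q2) combines the interior estimates for the components of a quasiregular map \cite[Chapter 14]{HKM} with (Q1). Fact (Q3) follows from the quasisymmetry of $\Psi$ in $2B$ \cite[Chapter 3]{AIM}.

\subsection{Regularity of $f$}
Let $f_\ep$ be the convolution of $f$ with the standard radial mollifier. The next lemma is derived in \cite{A} from a theorem of Kovalev. We give a direct proof.

\begin{lemma}\label{lf}
The function $f$ is strictly convex and $C^1$, and $\nabla f$ is locally Lipschitz in $\ce\setminus\{0\}$. As quadratic forms, $D^2f\approx|\eta|^{p-2}I$ and $D^2f_\ep\approx(\ep+|\eta|)^{p-2}I$.
\end{lemma}

\begin{proof}
By the triangle inequality, \eqref{mon} passes to $f_\ep$. Hence $\lan D^2f_\ep\,\xi,\xi\ran\ge\delta|D^2f_\ep\,\xi||\xi|$ for all $\xi$. The eigenvalues of $D^2f_\ep$ therefore satisfy $0\le a_1\le a_2$, and the choice $\xi=(1,\delta/2)$ in an eigenbasis gives $a_1\ge\delta^2a_2/4$. Letting $\ep\to0$ we get, as measures,
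\[
\tfrac{\delta^2}{8}(\Delta f)I\le D^2f\le(\Delta f)I .
\]
Euler's relation $\sum\eta_j\eta_kf_{\eta_j\eta_k}=p(p-1)f$ now gives $D^2f\approx|\eta|^{p-2}I$ away from the origin. By homogeneity $\nabla f$ is continuous at the origin, so $D^2f$ has no mass there. The other assertions follow.
\end{proof}

\subsection{Basic estimates for the capacitary function}
Fix a closed disc $B_0\subset\Omega$, and put $D=\Omega\setminus B_0$ and $r_0=d(B_0,\partial\Omega)/4$. Let $u$ minimize $\int f(\nabla w)\rd\nu$ among all $w\in W_0^{1,p}(\Omega)$ that equal $1$ on $B_0$, and set $u=0$ outside $\Omega$. Then $u$ solves \eqref{pde} in $D$.

Weak solutions are continuous and satisfy the strong maximum principle. Every point of $\partial D$ lies in a nondegenerate continuum outside $D$, so it is regular by Wiener's test. For these facts see \cite{HKM}, or \cite{MZ}, where no symmetry of the equation is required. Thus $u$ is continuous in $\ce$, and $0<u<1$ in $D$.

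Let $\mu$ be the measure associated with $u$ by \eqref{meas}, with $N=\ce\setminus B_0$. It is enough to prove Theorem \ref{main} for $\mu$, because of the following lemma.

\begin{lemma}\label{lcomp}
There is a constant $M$ such that $\hat\mu\le M^{p-1}\mu$.
\end{lemma}

\begin{proof}
Choose $0<t<1$ with $\overline\Omega\cap\{u\le t\}\subset N$, and $M$ with $\hat u<Mu$ on the compact set $\{u=t\}$. In $U=\{0<u<t\}$ put
\[
w=Mu-\hat u,\qquad Y=\nabla f(M\nabla u)-\nabla f(\nabla\hat u).
\]
Then $\dv Y=0$ weakly, and $\lan Y,\nabla w\ran>0$ wherever $\nabla w\ne0$. Testing with $\min(w,0)\in W_0^{1,p}(U)$ shows that $w\ge0$.

Let $0\le\phi\in C_0^\infty(N\cap\{u<t\})$. Since $0\le w\le Mu$, we may test with $\phi\min(w/\ep,1)$, and we obtain
\[
\int_U\min(w/\ep,1)\lan Y,\nabla\phi\ran\rd\nu\le0.
\]
Let $\ep\to0$. As $Y=0$ almost everywhere on $\{w=0\}$, we get $\int_U\lan Y,\nabla\phi\ran\rd\nu\le0$. This says that $\int\phi\rd\hat\mu\le M^{p-1}\int\phi\rd\mu$.
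\end{proof}

For $z\in\partial\Omega$ and $0<r<r_0$ define
\[
m(z,r)=\max\{u(x):|x-z|\le2r\}\in(0,1).
\]

\begin{lemma}\label{lupper}
$\mu(B(z,r))\le c\,r^{2-p}\,m(z,r)^{p-1}$.
\end{lemma}

\begin{proof}
Take $0\le\phi\in C_0^\infty(B(z,2r))$ with $\phi=1$ on $B(z,r)$ and $|\nabla\phi|\le2/r$. Testing \eqref{pde} with $u\phi^p$ gives the Caccioppoli inequality $\int\phi^p|\nabla u|^p\rd\nu\le c\,r^{2-p}m(z,r)^p$. By \eqref{meas},
\[
\mu(B(z,r))\le\int\phi^p\rd\mu\le c\int(\phi|\nabla u|)^{p-1}|\nabla\phi|\rd\nu,
\]
and H\"older's inequality completes the proof.
\end{proof}

\subsection{The gradient of the capacitary function}

\begin{lemma}\label{lreg}
The map $\overline{\nabla u}=u_{x_1}-\ri u_{x_2}$ is $K$-quasiregular in $D$, with $K=K(p,f)$, and has no zeros. In particular $u\in C^1(D)\cap W^{2,2}_{\rm loc}(D)$. For $0<t<1$, the level set $\Gamma_t=\{u=t\}$ is a $C^1$ Jordan curve surrounding $B_0$.
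\end{lemma}

\begin{proof}
Let $B\Subset D$ be a disc, and let $u_\ep$ minimize $\int_Bf_\ep(\nabla w)\rd\nu$ over $u+W_0^{1,p}(B)$. Since $f_\ep$ is smooth and $D^2f_\ep\approx(\ep+|\eta|)^{p-2}I$, the function $u_\ep$ is smooth in $B$, by \cite{T} and Schauder theory. It satisfies $\operatorname{tr}\big(D^2f_\ep(\nabla u_\ep)D^2u_\ep\big)=0$. So the eigenvalues of $D^2u_\ep$ have opposite signs and comparable moduli, which means that $\overline{\nabla u_\ep}$ is $K$-quasiregular with $K$ independent of $\ep$. By Jensen's inequality,
\[
\int_Bf(\nabla u_\ep)\rd\nu\le\int_Bf_\ep(\nabla u_\ep)\rd\nu\le\int_Bf_\ep(\nabla u)\rd\nu\longrightarrow\int_Bf(\nabla u)\rd\nu .
\]
As $u$ is the unique minimizer for $f$, it follows that $\nabla u_\ep\to\nabla u$ weakly in $L^p(B)$. By (Q2), $\overline{\nabla u}$ is $K$-quasiregular.

The function $u$ is not affine in $D$, so its critical points are isolated, by (Q1). Hence for all but countably many $t$ the set $\Gamma_t$ contains none of them, and is a finite union of disjoint $C^1$ Jordan curves. Since $\Omega$ is simply connected, the inside of each curve lies in $\Omega$. If a curve did not surround $B_0$, or if two curves did, the maximum principle would make $u$ constant on an open set. So $\Gamma_t$ is a single curve around $B_0$.

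The field $\nabla u$ is normal to $\Gamma_t$ and therefore winds once along it. By the argument principle, $\overline{\nabla u}$ has no zeros between two such curves. These rings exhaust $D$, so there are no critical points at all.
\end{proof}

We now write $\nabla u$ in polar coordinates adapted to $f$. Put
\[
\rho=(pf(\nabla u))^{1/p}\approx|\nabla u|,\qquad\theta=\arg\nabla u .
\]
Both are continuous and in $W^{1,2}_{\rm loc}$, although $\theta$ is defined only locally. Let $e(\theta)$ be the point of the curve $\{pf=1\}$ with argument $\theta$, and let $n(\theta)=\nabla f(e(\theta))$. Then $e$ is $C^1$, $n$ is Lipschitz, and
\[
\nabla u=\rho\,e,\qquad\nabla f(\nabla u)=\rho^{p-1}n .
\]

Euler's relation gives $\lan n,e\ran=1$, and differentiating $pf(e)=1$ gives $\lan n,e'\ran=0$. Hence $\lan n',e\ran=0$, that is, $n'=\alpha\,\ri e$ for a bounded real $2\pi$-periodic function $\alpha$. Set
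\[
\Theta=\int_0^\theta\alpha(s)\rd s .
\]
Two branches of $\Theta$ differ by a constant, so $\nabla\Theta$ is a well defined field in $L^2_{\rm loc}(D)$. The chain rule gives $\rho\dv n=\lan\ri\nabla u,\nabla\Theta\ran$. The equation $\dv(\rho^{p-1}n)=0$ therefore reads
\begin{equation}\label{id}
(p-1)\lan\nabla\rho,n\ran=-\lan\ri\nabla u,\nabla\Theta\ran\qquad\text{a.e.\ in }D.
\end{equation}

\begin{lemma}\label{lkey}
Estimate \eqref{key} holds for $0<t<1$.
\end{lemma}

\begin{proof}
By \eqref{id},
\[
\dv(\rho n)=\lan\nabla\rho,n\ran+\lan\ri\nabla u,\nabla\Theta\ran=\frac{p-2}{p-1}\lan\ri\nabla u,\nabla\Theta\ran .
\]
Let $g\in C_0^\infty(0,1)$, so that $g(u)$ and $g'(u)$ belong to $C^1_0(D)$. Since $\lan\nabla u,\rho n\ran=\rho^2$,
\[
\int_Dg''(u)\rho^2\rd\nu=-\int_Dg'(u)\dv(\rho n)\rd\nu=-\frac{p-2}{p-1}\int_D\lan\ri\nabla(g(u)),\nabla\Theta\ran\rd\nu=0 .
\]
The last integral vanishes because $\nabla\Theta$ is locally a gradient and so has no curl. Thus the image of $\rho^2\rd\nu$ under $u$ is a locally finite measure on $(0,1)$ whose second distributional derivative is zero. It has the form $(a+bt)\rd t$, and \eqref{key} follows.
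\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first turn \eqref{key} into a covering estimate, valid for every $p$.

\begin{lemma}\label{lcount}
Let $0<r<r_0$ and $t>0$. Any set $E\subset\{z\in\partial\Omega:m(z,r)\ge t\}$ can be covered by at most $c/t$ discs of radius $r$ with centers in $E$.
\end{lemma}

\begin{proof}
We may assume $t<1$. Let $z\in E$ and $2r<s<4r$. The circle $\partial B(z,s)$ meets $\partial\Omega$, because $\partial\Omega$ is connected and is not contained in $B(z,4r_0)$. The circle also meets $\{u\ge t\}$. Indeed this set, the closed region bounded by $\Gamma_t$, is connected, contains $B_0$, and meets $\overline{B(z,2r)}$.

So the circle contains an arc $\gamma\subset\{0<u<t\}$ along which $u$ runs from $0$ to $t$. By Cauchy--Schwarz, $t^2\le2\pi s\int_\gamma|\nabla u|^2\rd H^1$. Dividing by $s$ and integrating in $s$, we find
\[
\int_{B(z,4r)\cap\{0<u<t\}}|\nabla u|^2\rd\nu\ge\frac{\log2}{2\pi}\,t^2 .
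\]
If points $z_j\in E$ have mutual distances at least $r$, the discs $B(z_j,4r)$ overlap at most $81$ times. By \eqref{key} there are then at most $c/t$ such points. A maximal family of them gives the cover.
\end{proof}

\subsection{The case $p\neq2$}
Lemmas \ref{lcount} and \ref{lupper} give
\[
\mu\{z:t\le m(z,r)<2t\}\le\frac ct\,r^{2-p}t^{p-1}=c\,(t/r)^{p-2}.
\]
Sum this over $t=2^{-j}\ep r$, $j\ge1$, if $p>2$, and over $t=2^jMr$, $j\ge0$, if $p<2$. For all $\ep,M>0$ and $0<r<r_0$ we obtain
\begin{align}
\mu\{z:m(z,r)<\ep r\}&\le c\,\ep^{p-2}\qquad\text{if }p>2,\label{small}\\
\mu\{z:m(z,r)\ge Mr\}&\le c\,M^{p-2}\qquad\text{if }p<2.\label{large}
\end{align}

\begin{proof}[Proof of Theorem \ref{main} a)]
Let $Z$ be the set of $z\in\partial\Omega$ at which $\mu(B(z,r))/r\to0$ as $r\to0$. The set where a finite measure has positive upper $1$-density has $\sigma$-finite $H^1$ measure \cite[Theorem 6.9]{Mat}. So it suffices to show that $\mu(Z)=0$.

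Given $\ep>0$, the set $Z$ is contained in the increasing union of the sets
\[
Z_j=\{z\in\partial\Omega:\mu(B(z,r))\le\ep^2r\text{ for all }r<1/j\}.
\]
Fix $r<\min(r_0,1/j)$. By Lemma \ref{lcount}, the part of $Z_j$ where $m(z,r)\ge\ep r$ is covered by at most $c/(\ep r)$ discs, each of measure at most $\ep^2r$. Together with \eqref{small}, this gives $\mu(Z_j)\le c\ep+c\ep^{p-2}$. Let $j\to\infty$ and then $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
Apply \eqref{large} with $r=2^{-k}$ and $M=k^{2/(2-p)}$. The bounds $ck^{-2}$ are summable. By the Borel--Cantelli lemma, $\mu$-almost every $z$ satisfies $m(z,2^{-k})<2^{-k}k^{2/(2-p)}$ for all large $k$. Lemma \ref{lupper} then shows that $\mu$ is concentrated on the union of the sets
\[
F_j=\{z\in\partial\Omega:\mu(B(z,2r))\le c\lambda(r)\text{ for all }r<1/j\}.
\]
A disc of radius $r<1/j$ that meets $F_j$ has measure at most $c\lambda(r)$. Hence $\mu(E\cap F_j)\le cH^\lambda(E)$ for every Borel set $E$.
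\end{proof}

\subsection{The case $p=2$}
From now on $p=2$. The field $\nabla f(\nabla u)=\rho n$ is continuous and divergence free in $D$. So there is a multivalued $C^1$ function $v$ with $\nabla v=\ri\rho n$. Since $\lan\nabla v,\ri\nabla u\ran=\rho^2>0$, the function $v$ is strictly monotone along each curve $\Gamma_t$. Its increase $P>0$ over one circuit does not depend on $t$. Therefore $(u,v)$ is a $C^1$ diffeomorphism of $D$ onto $(0,1)\times(\mathbb R/P\mathbb Z)$.

Let $\Psi(t,y)$ be the inverse map, viewed as a $P$-periodic function of $y$ on the strip $S=(0,1)\times\mathbb R$. Inverting the Jacobian matrix gives
\begin{equation}\label{psi}
\Psi_t=n/\rho,\qquad\Psi_y=\ri e/\rho,\qquad J_\Psi=\rho^{-2}.
\end{equation}
In particular $\Psi$ is quasiconformal, with a constant depending only on $f$, in every disc of $S$ with diameter at most $P$.

Composing with $\Psi$, we regard $V=\log\rho$, $\theta$ and $\Theta$ as continuous single valued functions on $S$. After division by $\rho^2$, identity \eqref{id} becomes
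\begin{equation}\label{cr}
V_t=-\Theta_y .
\end{equation}
Put $t_0=\frac12\min(1,P)$. The next lemma takes the place of Koebe's distortion theorem.

\begin{lemma}\label{lbloch}
There is $c=c(f)$ such that, for $0<s\le t\le t_0$ and $|y-y'|\le t$,
\[
|V(s,y)-V(t,y')|+|\Theta(s,y)-\Theta(t,y')|\le c\,(1+\log(t/s)).
\]
\end{lemma}

\begin{proof}
The map $\Phi=1/(\overline{\nabla u}\circ\Psi)$ is quasiregular in $S$ and has no zeros. It satisfies $\arg\Phi=\theta$ and $|\Phi|^2\approx e^{-2V}=J_\Psi$. Let $B$ be a disc of radius $\tau/4$ centered at a point with first coordinate $\tau\le t_0$. By (Q3),
\begin{equation}\label{doub}
\int_{2B}|\Phi|^2\rd\nu\le c\int_B|\Phi|^2\rd\nu .
\end{equation}

We claim that the oscillation of $\log\Phi$ on $B$ is bounded in terms of the dilatation of $\Phi$ and the constant in \eqref{doub}. If not, rescaling gives zero-free $K$-quasiregular maps $\Phi_j$ on a fixed disc $2B$ that satisfy \eqref{doub} and $\int_B|\Phi_j|^2\rd\nu=1$, and for which the oscillation of $\log\Phi_j$ on $B$ tends to infinity. By (Q2), a subsequence converges uniformly on $\overline B$. The limit is not identically zero, so it has no zeros. Then the oscillations stay bounded along the subsequence, a contradiction.

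Thus $V$ and $\theta$ have bounded oscillation on $B$. So does $\Theta$, which is a Lipschitz function of $\theta$. Finally, $(s,y)$ and $(t,y')$ are joined by a chain of at most $c(1+\log(t/s))$ such discs.
\end{proof}

\begin{lemma}\label{llil}
There is $A_0=A_0(f)>0$ such that, for almost every $y$, we have $|V(t,y)|\le A_0\ell(t)$ for all sufficiently small $t$.
\end{lemma}

\begin{proof}
Let $I=[a,b]$ have length $t\le t_0$. Integrating \eqref{cr} over a rectangle, which mollification justifies, we get for $0<s<t$
\[
\int_IV(t,y)\rd y-\int_IV(s,y)\rd y=\int_s^t\big(\Theta(\tau,a)-\Theta(\tau,b)\big)\rd\tau .
\]
By Lemma \ref{lbloch} the last integrand is at most $c(1+\log(t/\tau))$ in modulus, and this bound has integral $2ct$ over $(0,t)$. Hence the limit
\[
M_I=\lim_{s\to0}\frac1{|I|}\int_IV(s,y)\rd y
\]
exists. By Lemma \ref{lbloch} again,
\begin{equation}\label{close}
|M_I-V(s,y)|\le c\qquad\text{for }y\in I\text{ and }|I|/2\le s\le|I|.
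\end{equation}

Fix an interval $I_0$ of length $t_0$, with normalized Lebesgue measure. Let $M_k=M_I$ on each dyadic subinterval $I\subset I_0$ of length $2^{-k}t_0$. By its definition $M_k$ is a dyadic martingale, and \eqref{close} gives $|M_{k+1}-M_k|\le c_1=c_1(f)$. So for real $\sigma$ the mean of $e^{\sigma(M_k-M_0)}$ is at most $(\cosh c_1\sigma)^k\le e^{kc_1^2\sigma^2/2}$. By Doob's maximal inequality with $\sigma=\pm h/(kc_1^2)$, the set where $\max_{j\le k}|M_j-M_0|\ge h$ has measure at most $2e^{-h^2/(2kc_1^2)}$.

For $k=2^l$ and $h=2c_1\sqrt{k\log l}$ this bound is $2l^{-2}$. By the Borel--Cantelli lemma, at almost every point $|M_k|\le c\sqrt{k\log\log k}$ for all large $k$. The lemma now follows from \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} c)]
For $j>10^6$ let
\[
G_j=\{y\in[0,P):|V(t,y)|\le A_0\ell(t)\text{ for all }t<1/j\}.
\]
These $\sigma$-compact sets increase, and their union has full measure in $[0,P)$. For $y\in G_j$ and $t<1/j$, \eqref{psi} gives $|\Psi_t(t,y)|\le ce^{A_0\ell(t)}$. Hence $\Psi(t,y)$ converges as $t\to0$, uniformly on $G_j$, to a point $\psi(y)\in\partial\Omega$. Since $t^{1/2}e^{A_0\ell(t)}$ is increasing near $0$, for small $t$ we have
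\begin{equation}\label{len}
|\Psi(s,y)-\psi(y)|\le c\,t\,e^{A_0\ell(t)}\qquad(0<s\le t,\ y\in G_j).
\end{equation}
For $\phi\in C_0^\infty(\ce\setminus B_0)$, changing variables by \eqref{psi} gives
\[
\int\phi\rd\mu=-\int_D\lan\rho n,\nabla\phi\ran\rd\nu=-\int_0^P\!\!\int_0^1\frac{\partial}{\partial t}\,\phi(\Psi(t,y))\rd t\rd y=\int_0^P\phi(\psi(y))\rd y .
\]
So $\mu$ is the image under $\psi$ of Lebesgue measure on $[0,P)$.

Fix $j$ and put $t=re^{-2A_0\ell(r)}$. As $r\to0$, both $\ell(t)/\ell(r)$ and $\ell(t/2)/\ell(r)$ tend to $1$. So for small $r$, \eqref{len} and the definition of $G_j$ give
\begin{equation}\label{near}
|\Psi(s,y)-\psi(y)|\le r,\qquad J_\Psi(s,y)\ge e^{-3A_0\ell(r)}\qquad(t/2\le s\le t,\ y\in G_j).
\end{equation}

Since $u(\Psi(t,y))=t$, the first inequality shows that $m(z,r)\ge t$ for $z\in\psi(G_j)$. By Lemma \ref{lcount}, the set $\psi(G_j)$ is covered by at most $c/t$ discs of radius $r$. Now $\lambda_{-5A_0}(r)/t\to0$, so $\psi(G_j)$ has $H^{\lambda_{-5A_0}}$ measure zero. The measure $\mu$ is concentrated on the union of these $\sigma$-compact sets. This proves the second assertion of c) with $A=5A_0$.

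For the first assertion, let $B$ be any disc of small radius $r$, and let $G=G_j\cap\psi^{-1}(B)$. By \eqref{near}, $\Psi$ maps $[t/2,t]\times G$ injectively into $2B$, and comparing areas gives
\[
\frac t2\,|G|\,e^{-3A_0\ell(r)}\le4\pi r^2,\qquad\text{that is,}\qquad|G|\le8\pi\lambda_A(r).
\]
Consequently $|G_j\cap\psi^{-1}(E)|\le8\pi H^{\lambda_A}(E)$ for every Borel set $E$. Letting $j\to\infty$, we conclude that $\mu\le8\pi H^{\lambda_A}$.
\end{proof}

By Lemma \ref{lcomp}, all three conclusions pass from $\mu$ to $\hat\mu$. This proves Theorem \ref{main}, and with it Theorem \ref{akman}.

\end{document}
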